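\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title{Reflecting Before Collapsing in the Eightfold Way}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gilton and Krueger that, relative to a Mahlo cardinal, stationary reflection at $\omega_2$ is consistent with the failure of the $\omega_1$-approachability property and the existence of an $\omega_2$-Aronszajn tree. Reflection is arranged while the Mahlo cardinal is still inaccessible, and the collapse comes last. The continuum can be arbitrarily large.
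\end{abstract}

\maketitle

The tree property, the approachability property, and stationary reflection at $\omega_2$ can hold or fail in all eight possible combinations, by a theorem of Cummings, Friedman, Magidor, Rinot, and Sinapova \cite{eight}. In one of their models, obtained from a weakly compact cardinal, stationary reflection holds and the other two properties fail. Stationary reflection by itself has the strength of a Mahlo cardinal \cite{HS}, and they asked whether a Mahlo cardinal is enough for this combination. Gilton and Krueger \cite{GK} showed that it is, with the continuum as large as desired. The purpose of this article is to give a simpler proof of their theorem.

Let us recall the three properties. A set $X$ \emph{reflects} at an ordinal $\delta$ of uncountable cofinality if $X \cap \delta$ is stationary in $\delta$. \emph{Stationary reflection at $\omega_2$} asserts that each stationary $X \subseteq \omega_2 \cap \cof(\omega)$ reflects at some $\delta < \omega_2$ of cofinality $\omega_1$. Given a sequence $\vec a = \langle a_i : i < \omega_2 \rangle$ of countable subsets of $\omega_2$, a limit ordinal $\delta$ is \emph{approachable} by $\vec a$ if it has a cofinal subset of order type $\cf(\delta)$ whose proper initial segments all occur in $\{ a_i : i < \delta \}$. The \emph{$\omega_1$-approachability property} asserts that for some $\vec a$, club many $\delta < \omega_2$ are approachable by $\vec a$. Finally, an \emph{$\omega_2$-Aronszajn tree} is a tree of height $\omega_2$ with levels of size at most $\omega_1$ and no cofinal branch. By a theorem of Silver (see \cite{mitchell}), such a tree exists whenever $\omega_2$ is not weakly compact in $L$.

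The proof in \cite{GK} collapses a Mahlo cardinal by an iteration of proper forcings, and then destroys non-reflecting stationary sets as in Harrington and Shelah \cite{HS}. Approachability is refuted by means of a disjoint stationary sequence and a theorem of Gitik. Another proof, due to Gilton, Levine, and Stejskalov\'a \cite{GLS}, uses a guessing version of Mitchell forcing and a diamond sequence, and applies to other double successors as well. Both proofs collapse first. They must therefore absorb small copies of the club-shooting iteration into the collapse, lift elementary embeddings, control the quotient forcings, and show that approachability still fails after the clubs have been added.

We reverse the order. After a routine preparation with Cohen subsets, we shoot the clubs while $\kappa$ is still Mahlo, so that every stationary subset of $\kappa \cap \cof(\omega)$ reflects at an inaccessible. The analysis of this iteration takes place in a single model and has a single inductive hypothesis. We then force with Mitchell's poset, and both conclusions are read off from a product of Cohen forcing with a L\'evy collapse. We need no proper forcing, no lifting of embeddings, no quotients of the collapse, and no separate preservation theorem for large continuum.

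The individual ingredients have earlier sources. The iteration and the closed dense sets of Lemma \ref{closed} are those of \cite{HS}. Jech and Shelah \cite{JS} shot clubs at an inaccessible after an Easton preparation, obtaining a stronger form of reflection from a weakly compact cardinal, and our Lemma \ref{prep} isolates the argument of their Sublemma 3.12.1. Lemma \ref{cc} is folklore; similar reasoning underlies the preservation theorems of Neeman (see \cite{GK}) and of Honzik and Stejskalov\'a \cite{HoSt}. The collapse is a form of Mitchell's \cite{mitchell}, and its analysis by a product is due to Abraham \cite{abraham}. The failure of approachability after such a collapse is well known (see \cite{eight}). We include a direct proof, based on the mixing of names used by Mitchell and Hamkins (see \cite{approx}).

Section 1 obtains reflection at a Mahlo cardinal, Section 2 performs the collapse and proves the main theorem, and Section 3 computes the continuum.

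\section{Reflection at a Mahlo cardinal}

Let $\kappa$ be a Mahlo cardinal, and let $S$ be the set of inaccessible cardinals below it. We assume that $2^\kappa = \kappa^+$, which can be forced without adding subsets of $\kappa$.

\begin{thm}\label{mahlo}
There is a forcing extension in which $\kappa$ is Mahlo and every stationary subset of $\kappa \cap \cof(\omega)$ reflects at an inaccessible cardinal below $\kappa$. The forcing adds no countable sequences of ordinals and preserves all cardinals from $\kappa$ on.
\end{thm}

A poset is \emph{$\delta$-closed} if its descending sequences of length less than $\delta$ have lower bounds. For regular uncountable $\delta$, recall that $\delta$-closed forcing preserves stationary subsets of $\delta$, and $\omega_1$-closed forcing preserves stationary subsets of $\delta \cap \cof(\omega)$.

We also use the familiar uniqueness of Cohen forcing: if $\delta$ is inaccessible, then a $\delta$-closed poset $\{ b_\nu : \nu < \delta \}$ in which every condition has $\delta$ pairwise incompatible extensions is forcing equivalent to $\add(\delta,1)$. (Build refining maximal antichains $A_\nu$, for $\nu < \delta$, so that each branch through the earlier antichains has $\delta$ lower bounds in $A_\nu$, and each member of $A_\nu$ extends $b_\nu$ or is incompatible with it. Their union is dense, and is isomorphic to the tree of sequences in $\delta^{<\delta}$ of successor length.)

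\begin{definition}
For an inaccessible $\delta$, let $(*)_\delta$ be the following statement. Suppose that $\B$ is a poset of size at most $\delta$ with a $\delta$-closed dense subset, $\mathcal D$ is a family of at most $\delta$ dense subsets of $\B$, and $\dot U \subseteq \{ \check \xi : \xi < \delta \} \times \B$ is a name which some condition forces to be stationary in $\delta$. Then there is a filter $H \subseteq \B$ meeting every member of $\mathcal D$ such that
$$
\dot U^H = \{ \xi : (\check \xi,p) \in \dot U \text{ for some } p \in H \}
$$
is stationary in $\delta$.
\end{definition}

Let $\p$ be the Easton support iteration of length $\kappa$ which forces with $\add(\delta,\delta^+)$ at each $\delta \in S$ and is trivial at other stages. We use the standard facts about such iterations \cite[Section 7]{cummings}: $\p$ is $\omega_1$-closed, has size $\kappa$, is $\kappa$-c.c., and preserves inaccessibility, and the stages after $\delta$ add no subsets of $\delta$. In particular, $\kappa$ remains Mahlo, and $S$ and $2^\kappa$ are unchanged.

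\begin{lemma}\label{prep}
The poset $\p$ forces $(*)_\delta$ for all $\delta \in S$.
\end{lemma}

\begin{proof}
Let $K$ be generic for $\p$, with $K_\delta$ its part below $\delta$ and $g$ its part at $\delta$. In $V[K]$, let $\B$, $\mathcal D$, and $\dot U$ be given, and let $b$ force that $\dot U$ is stationary. We may assume that $\B$ has underlying set contained in $\delta$. These objects and the closed dense subset are then coded by one subset of $\delta$. By the $\delta^+$-c.c.\ of $\add(\delta,\delta^+)$, they lie in $V' = V[K_\delta][g \restrict \gamma]$ for some $\gamma < \delta^+$. The condition $b$ also forces over $V'$ that $\dot U$ is stationary, since non-stationarity is upward absolute.

In $V'$, the poset $(\B/b) \times \add(\delta,1)$ is equivalent to $\add(\delta,1)$. So we can write $V[K_\delta][g] = V'[H][g']$, where $H \subseteq \B$ is generic over $V'$ and contains $b$, and $g'$ is generic for $\add(\delta,\delta^+)$ over $V'[H]$. The filter $H$ meets every member of $\mathcal D$, and $\dot U^H$ is stationary in $V'[H]$. It remains stationary after the $\delta$-closed forcing which adds $g'$, and hence in $V[K]$.
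\end{proof}

For the rest of the section, $V$ denotes the extension by $\p$. Call a set $X$ in an outer model of $V$ \emph{thin} if $X \subseteq (\kappa \cap \cof(\omega))^V$ and there is no $\delta \in S$ for which $X$ contains a set which in $V$ is a stationary subset of $\delta$. Thinness does not depend on the outer model.

We define posets $\A_\alpha$ for $\alpha \le \kappa^+$, together with $\A_\alpha$-names $\dot T_\alpha$ for thin sets for $\alpha < \kappa^+$. A condition in $\A_\alpha$ is a function $p$ with $\dom(p) \in [\alpha]^{<\kappa}$ such that for each $i \in \dom(p)$, the value $p(i)$ is a non-empty closed bounded subset of $\kappa$, $p \restrict i \in \A_i$, and
$$
p \restrict i \Vdash_{\A_i} p(i) \cap \dot T_i = \emptyset.
$$
Conditions are extended by enlarging the domain and end-extending the values. Each $\A_i$ is a regular suborder of the later posets. A large successor ordinal can always be added at any coordinate, so coordinate $i$ adds a club disjoint from $\dot T_i$.

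For $\alpha < \kappa^+$ the poset $\A_\alpha$ has size at most $\kappa$, and $\A = \A_{\kappa^+}$ is $\kappa^+$-c.c.\ by the $\Delta$-system lemma. Thus every subset of $\kappa$ in the extension has a nice $\A_\alpha$-name for some $\alpha < \kappa^+$, and there are only $\kappa^+$ such names. We list them by the usual bookkeeping, and let $\dot T_\alpha$ name the set listed at stage $\alpha$ if that set is thin, and the empty set otherwise. Then $\A$ forces that every thin set is non-stationary.

Fix a large regular $\theta$. Call $N \prec H(\theta)$ \emph{good} if the iteration belongs to $N$, $\delta = N \cap \kappa$ is in $S$, $|N| = \delta$, and $N^{<\delta} \subseteq N$. Every member of $H(\theta)$ belongs to a good model. Indeed, take a continuous chain $\langle N_\nu : \nu < \kappa \rangle$ of elementary submodels of size less than $\kappa$, with the required objects in $N_0$ and $\nu \cup P(N_\nu) \subseteq N_{\nu+1}$, and choose $\delta \in S$ with $N_\delta \cap \kappa = |N_\delta| = \delta$.

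For the next two lemmas, fix a good $N$ and let $\delta = N \cap \kappa$. For $\alpha \le \kappa^+$ in $N$, let $\B_\alpha = \A_\alpha \cap N$. If $p \in \B_\alpha$, then $\dom(p)$ is a subset of $N$ of size less than $\delta$, and each $p(i)$ is bounded in $\delta$. A filter on $\B_\alpha$ is \emph{$N$-generic} if it meets every dense subset of $\A_\alpha$ belonging to $N$. There are at most $\delta$ such sets, and by elementarity their intersections with $N$ are dense in $\B_\alpha$.

\begin{lemma}\label{bound}
Every $N$-generic filter $H$ on $\B_\alpha$ has a lower bound in $\A_\alpha$.
\end{lemma}

\begin{proof}
For $i \in N \cap \alpha$, let $p^*(i) = \{ \delta \} \cup \bigcup \{ p(i) : p \in H,\ i \in \dom(p) \}$. By genericity, $p^*(i) \cap \delta$ is club in $\delta$. Since $\delta$ has uncountable cofinality, it is forced not to be in $\dot T_i$. It follows by induction on $i \le \alpha$ that $p^* \restrict i$ is a condition below $p \restrict i$ for all $p \in H$.
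\end{proof}

\begin{lemma}\label{closed}
For each $\alpha \le \kappa^+$ in $N$, the poset $\B_\alpha$ has a $\delta$-closed dense subset.
\end{lemma}

\begin{proof}
By recursion on $i \in N \cap \kappa^+$, we will choose a $\B_i$-name $\dot E_i$ for a club in $\delta$ such that for all $p \in \B_i$ and $\xi < \delta$,
\begin{equation}\label{avoid}
p \Vdash_{\B_i} \xi \in \dot E_i \quad \text{implies} \quad p \Vdash_{\A_i} \xi \notin \dot T_i.
\end{equation}
Given these names for $i \in N \cap \alpha$, define
$$
D_\alpha = \{ p \in \B_\alpha : p \restrict i \Vdash_{\B_i} \max p(i) \in \dot E_i \text{ for all } i \in \dom(p) \}.
$$
We show by induction that $D_\alpha$ is $\delta$-closed and dense, and then choose $\dot E_\alpha$ if $\alpha < \kappa^+$.

\emph{Closure.} Given a descending sequence $\langle p_\nu \rangle$ in $D_\alpha$ of length less than $\delta$, let $\dom(p)$ be the union of the domains, and let $p(i)$ be the closure of $\bigcup_\nu p_\nu(i)$. Then $p \in N$. Suppose inductively that $i \in \dom(p)$ and $p \restrict i$ is a condition. It extends each $p_\nu \restrict i$, so it forces each $\max p_\nu(i)$, and therefore their supremum $\max p(i)$, into $\dot E_i$. By \eqref{avoid} it forces $\max p(i) \notin \dot T_i$, and every other point of $p(i)$ lies in some $p_\nu(i)$. Thus $p$ is a lower bound in $D_\alpha$.

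\emph{Density.} Let $p \in \B_\alpha$. By recursion on $i \in \dom(p)$, we build a descending sequence of conditions $q_i \in D_{i+1}$ with $q_i \le p \restrict (i+1)$. Since $|\dom(p)| < \delta$, at step $i$ the earlier conditions have a lower bound $r \in D_i$, and $r \le p \restrict i$. As $D_i$ is dense, we may extend $r$ within $D_i$ so that it forces some particular $\eta > \max p(i)$ into $\dot E_i$. Let $q_i = r \cup \{ (i, p(i) \cup \{ \eta \}) \}$, which is a condition by \eqref{avoid}. A lower bound of all the $q_i$ in $D_\alpha$ extends $p$.

\emph{The next name.} Consider the $\B_\alpha$-name
$$
\dot U = \{ (\check \xi,p) : \xi < \delta,\ p \in \B_\alpha,\ p \Vdash_{\A_\alpha} \xi \in \dot T_\alpha \}.
$$
If some condition forced $\dot U$ to be stationary, then $(*)_\delta$ would give an $N$-generic filter $H$ on $\B_\alpha$ with $\dot U^H$ stationary in $\delta$. A lower bound of $H$ would force $\dot U^H \subseteq \dot T_\alpha$, whereas $\dot T_\alpha$ is forced to be thin. So we can let $\dot E_\alpha$ name a club disjoint from $\dot U$. To verify \eqref{avoid}, suppose that $p \in \B_\alpha$ has an extension forcing $\xi \in \dot T_\alpha$. By elementarity it has such an extension $r$ in $N$. Then $(\check \xi,r) \in \dot U$, so $p$ does not force $\xi \in \dot E_\alpha$.
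\end{proof}

\begin{proof}[Proof of Theorem \ref{mahlo}]
Suppose we are given $p \in \A$, a family $\mathcal F$ of fewer than $\kappa$ dense open subsets of $\A$, and a name $\dot C$ for a club in $\kappa$. Choose a good $N$ containing these objects, and let $\delta = N \cap \kappa$. Using Lemma \ref{closed}, build a descending $\delta$-sequence below $p$ which generates an $N$-generic filter on $\A \cap N$. By Lemma \ref{bound} this filter has a lower bound $p^*$. Since $\mathcal F \subseteq N$, we have $p^* \in \bigcap \mathcal F$. Also $p^*$ forces that $\dot C \cap \delta$ is unbounded in $\delta$, and hence that $\delta \in \dot C$.

Thus $\A$ adds no sequences of ordinals of length less than $\kappa$ and keeps $S$ stationary, so $\kappa$ remains Mahlo. In the extension, a stationary $X \subseteq \kappa \cap \cof(\omega)$ cannot be thin. So it contains a set which in $V$ is stationary in some $\delta \in S$. As no subsets of $\delta$ were added, $X$ reflects at $\delta$. The last assertion of the theorem follows from the closure, distributivity, and chain conditions of $\p$ and $\A$.
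\end{proof}

\section{The main theorem}

Work in the model $W$ given by Theorem \ref{mahlo}, and fix any cardinal $\mu \ge \kappa$. Let $\C = \add(\omega,\mu)$ consist of the finite partial functions from $\mu \times \omega$ to $2$. For $\alpha < \kappa$, let $Y_\alpha$ be the set of $\add(\omega,\alpha+1)$-names for ordinals at most $\alpha$, where such a name is taken to be a function from a maximal antichain into $\alpha+1$. Note that a name in $Y_\alpha$ may depend on the Cohen real with index $\alpha$.

Let $\q$ consist of the countable partial functions $q$ on $\kappa \times \omega_1$ with $q(\alpha,\xi) \in Y_\alpha$, ordered by reverse inclusion. This is in effect a L\'evy collapse, and it is $\omega_1$-closed. For inaccessible $\delta \le \kappa$, it factors as $\q_\delta \times \q^\delta$, where $\q_\delta$ consists of the conditions with domain contained in $\delta \times \omega_1$. Since $|Y_\alpha| < \delta$ for $\alpha < \delta$, the $\Delta$-system lemma shows that $\q_\delta$ is $\delta$-c.c. As $\C$ is c.c.c.\ in every extension, $\C \times \q_\delta$ is also $\delta$-c.c.

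The Mitchell forcing $\M$ has the same conditions as $\C \times \q$, with $(p',q') \le_\M (p,q)$ if
$$
p' \supseteq p, \quad \dom(q') \supseteq \dom(q), \quad \text{and} \quad p' \Vdash_\C q'(x) = q(x) \text{ for all } x \in \dom(q).
$$
The identity is a projection from $\C \times \q$ to $\M$. Indeed, if $(p',q') \le_\M (p,q)$ and $q''$ is obtained from $q'$ by restoring the values of $q$ on $\dom(q)$, then $(p',q'')$ is below $(p,q)$ in the product and below $(p',q')$ in $\M$. Consequently, for an $\M$-name $\dot e$, a condition forces $\dot e(\zeta) = \gamma$ in $\M$ if and only if it does so in the product.

Throughout, $c \times h$ denotes a generic filter on $\C \times \q$, $G$ the generic filter which it generates on $\M$, and $h_\delta = h \cap \q_\delta$. Thus $W[c] \subseteq W[G] \subseteq W[h][c]$. In $W[h][c]$, ordinals of uncountable cofinality in $W$ still have uncountable cofinality, $\kappa$ is regular, and $S$ is stationary. For $\alpha < \kappa$, the values $q(\alpha,\xi)^c$ with $(p,q) \in G$ define in $W[G]$ a map of $\omega_1$ onto $\alpha+1$. So in $W[G]$ we have $\kappa = \omega_2$, and every $\delta \in S$ has cofinality $\omega_1$.

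\begin{lemma}\label{cc}
Suppose that $\cf(\delta) > \omega$, $U \subseteq \delta$ is stationary, and $\langle r_\alpha : \alpha \in U \rangle$ is a sequence of conditions in a $\cf(\delta)$-c.c.\ poset. Then some condition forces that the set of $\alpha \in U$ for which $r_\alpha$ is in the generic filter is stationary in $\delta$.
\end{lemma}

\begin{proof}
Otherwise this set is forced to miss a club. By the chain condition, it is forced to miss a fixed club $E$ of the ground model. For $\alpha \in U \cap E$, the condition $r_\alpha$ forces the opposite.
\end{proof}

\begin{proposition}\label{reflection}
The poset $\M$ forces stationary reflection at $\omega_2$.
\end{proposition}

\begin{proof}
Let $r$ force that $\dot X \subseteq \kappa \cap \cof(\omega)$ is stationary. It suffices to find $G$ containing $r$ such that $\dot X^G$ reflects. Let $U$ be the set of $\alpha$ for which some $(p_\alpha,q_\alpha) \le_\M r$ forces $\alpha \in \dot X$, and fix these conditions. Then $U$ is a stationary subset of $\kappa \cap \cof(\omega)$. For club many $\delta < \kappa$, we have $\dom(q_\alpha) \subseteq \delta \times \omega_1$ for all $\alpha \in U \cap \delta$. The intersection of $U$ with this club reflects at some $\delta \in S$, which must itself lie in the club.

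By Lemma \ref{cc} applied to $\q_\delta$, we can choose $h$ so that $U' = \{ \alpha \in U \cap \delta : q_\alpha \in h \}$ is stationary in $\delta$ in $W[h_\delta]$. In that model $\delta$ is regular and $\q^\delta$ is $\omega_1$-closed, so $U'$ is still stationary in $W[h]$. By Lemma \ref{cc} applied to $\C$ in $W[h]$, we can choose $c$ so that $U'' = \{ \alpha \in U' : p_\alpha \in c \}$ is stationary in $\delta$ in $W[h][c]$. For $\alpha \in U''$ we have $(p_\alpha,q_\alpha) \in G$. Hence $r \in G$ and $U'' \subseteq \dot X^G$. So $\dot X^G \cap \delta$ is stationary in $W[h][c]$, and therefore in the smaller model $W[G]$.
\end{proof}

We turn to approachability. Given $\delta \in S$, write $\C^- = \add(\omega,\mu \setminus \{ \delta \})$ and $c^- = c \cap \C^-$. The next lemma says that $G$ cannot collapse $\delta$ without using the Cohen real with index $\delta$.

\begin{lemma}\label{mix}
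Let $\delta \in S$. If $e : \omega_1 \to \delta$ belongs to both $W[G]$ and $W[h][c^-]$, then $e \in W[h_\delta][c]$. In particular, $e$ is bounded in $\delta$.
\end{lemma}

\begin{proof}
Fix an $\M$-name $\dot e$ and a $(\C^- \times \q)$-name $\dot f$ for $e$. Let $(p,q) \in c \times h$ force in the product that they name the same function from $\omega_1$ to $\delta$. Suppose that $e \notin W[h_\delta][c]$. Then over $W[h_\delta][c]$, two extensions of the $\q^\delta$-part of $q$ must force different values for some $\dot e(\zeta)$, since otherwise $e$ could be computed in that model. Take a condition in $c \times h_\delta$ forcing this. We obtain $(p',q_0)$ and $(p',q_1)$ below $(p,q)$ in the product, with the same $\q_\delta$-part, and ordinals $\gamma_0 \ne \gamma_1$, such that $(p',q_k)$ forces $\dot e(\zeta) = \gamma_k$ for $k < 2$. By extending the $\q^\delta$-parts, we may assume that $\dom(q_0) = \dom(q_1)$.

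Choose $n$ with $(\delta,n) \notin \dom(p')$, and let $p_k$ extend $p'$ by giving $(\delta,n)$ the value $k$. Define $q^*$ on $\dom(q_0)$ as follows. If $q_0(x) = q_1(x)$, let $q^*(x)$ be this common name. Otherwise $x = (\alpha,\xi)$ with $\alpha \ge \delta$, so we can choose $q^*(x) \in Y_\alpha$ which is forced to equal $q_k(x)$ when the Cohen generic has value $k$ at $(\delta,n)$.

Now $(p_k,q^*) \le_\M (p',q_k)$, so $(p_k,q^*)$ forces $\dot e(\zeta) = \gamma_k$. Also $q^* \supseteq q$, so $(p_k,q^*)$ is below $(p,q)$ in the product, and hence forces $\dot f(\zeta) = \gamma_k$. This is impossible, because $(p_0,q^*)$ and $(p_1,q^*)$ have the same restriction to $\C^- \times \q$.

The last assertion holds because $\C \times \q_\delta$ is $\delta$-c.c.
\end{proof}

\begin{proposition}\label{approach}
The poset $\M$ forces that the $\omega_1$-approachability property fails.
\end{proposition}

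\begin{proof}
Suppose that $\langle a_i : i < \kappa \rangle$ and a club $C$ witness the property in $W[G]$. Work in $W[h][c]$. Since $\C$ is c.c.c., for each $i$ there is a countable $Z_i \subseteq \mu$ in $W[h]$ such that $a_i \in W[h][c \restrict (Z_i \times \omega)]$. As $S$ is stationary, there is $\delta \in S \cap C$ with $Z_i \cap \kappa \subseteq \delta$ for all $i < \delta$. For this $\delta$, we have $a_i \in W[h][c^-]$ for all $i < \delta$.

Let $e : \omega_1 \to \delta$ be the increasing enumeration of a set in $W[G]$ witnessing that $\delta$ is approachable. Then $e \restrict \xi \in W[h][c^-]$ for all $\xi < \omega_1$. But $W[h][c]$ is an extension of $W[h][c^-]$ by a countable poset. So a single condition in the generic filter on that poset decides $e \restrict \xi$ for uncountably many $\xi$, and therefore $e \in W[h][c^-]$. Since $e$ is cofinal in $\delta$, this contradicts Lemma \ref{mix}.
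\end{proof}

\begin{thm}[Gilton and Krueger]\label{main}
If $\kappa$ is Mahlo, then there is a forcing extension in which $\kappa = \omega_2$, stationary reflection holds at $\omega_2$, and the $\omega_1$-approachability property fails. If $\kappa$ is not weakly compact in $L$, then this extension contains an $\omega_2$-Aronszajn tree. In particular, the conjunction of the three statements is consistent relative to a Mahlo cardinal.
\end{thm}

\begin{proof}
The model $W[G]$ is as required, by Propositions \ref{reflection} and \ref{approach} and Silver's theorem. For the last assertion, start in $L$ with its least Mahlo cardinal, which is not weakly compact there.
\end{proof}

\section{Large continuum}

The number $\mu \ge \kappa$ of Cohen reals in Section 2 was arbitrary, so no further forcing is needed to enlarge the continuum.

\begin{corollary}
Suppose that $\kappa$ is Mahlo, $2^\kappa = \kappa^+$, and $\mu \ge \kappa$ is a cardinal with $\mu^\omega = \mu$. Then the extension in Theorem \ref{main} can be chosen to preserve all cardinals from $\kappa$ on and to satisfy $2^\omega = \mu$.
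\end{corollary}

\begin{proof}
By Theorem \ref{mahlo} and the $\kappa$-c.c.\ of $\C \times \q$, these cardinals are preserved in $W[h][c]$. No countable sequences of ordinals are added in passing to $W[h]$, so $\mu^\omega = \mu$ holds there. Hence $2^\omega = \mu$ in both $W[c]$ and $W[h][c]$, and therefore in the intermediate model $W[G]$.
\end{proof}

\end{document}
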